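# On condensation and relaxation to equilibrium in bosonic Fokker–Planck equations without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_tf=\Delta f+\nabla\cdot(vf(1+f^\gamma))$ on $\mathbb R^d$ in the whole supercritical range $\gamma>2/d$, with no symmetry assumption. Solutions have a unique continuation past blow-up, consisting of a density and a point mass at the origin, and the resulting flow is a contraction in total variation. Every solution of supercritical mass condenses in finite time. All solutions converge to the entropy minimiser of the same mass if and only if $\gamma(d-2)\le2$. In this range, which contains the three-dimensional Kaniadakis–Quarati model, the convergence is exponential for data of finite kinetic energy. Outside it, condensates never lose mass, and relaxation fails for some smooth data of every mass.

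## 1 Introduction

The equation
$$\partial_tf=\mathcal Lf:=\Delta f+\nabla\cdot(v\,h(f)),\qquad h(s)=s(1+s^\gamma),\qquad t>0,\ v\in\mathbb R^d,\tag{1.1}$$
was proposed for $\gamma=1$ by Kaniadakis and Quarati [11] to describe a homogeneous gas of bosons. Formally, it conserves mass and dissipates the entropy $\int(\frac12|v|^2f+\Phi(f))$, where $\Phi(0)=0$ and $\Phi'(s)=-\int_s^\infty 1/h$. Its positive zero-flux steady states are
$$f_\theta(v)=\big(e^{\gamma(|v|^2/2+\theta)}-1\big)^{-1/\gamma},\qquad\theta\ge0 .$$
We assume throughout that $\gamma>2/d$, so that $f_c:=f_\theta|_{\theta=0}$ has finite mass $m_c$. By [4, Thm 3.1], the unique entropy minimiser among measures of mass $m$ is
$$\mu^{(m)}_\infty=\begin{cases}f_\theta\ \text{ with }\int f_\theta=m&\text{if }m\le m_c,\\ f_c+(m-m_c)\delta_0&\text{if }m>m_c.\end{cases}$$

Toscani [15] showed that classical solutions can blow up in finite time. For $d=1$, Carrillo, Hopf and Rodrigo [8] continued them past blow-up using viscosity solutions for the inverse distribution function. They found the blow-up profile and, on a bounded interval, proved convergence to the minimiser, without a rate. Exponential convergence was observed numerically in [9], where the rate in the general case is stated as an open problem. It is known for solutions trapped between two bounded equilibria; see [1].

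The closest work to ours is that of Hopf [10]. She constructed limits of a regularisation for $\gamma\ge1$ in every dimension. For *isotropic* data and $\gamma(d-2)<2$ she obtained the profile and convergence to the minimiser, again without a rate. Three questions are left open there:

- uniqueness within a class of solutions;
- relaxation for general anisotropic data;
- the behaviour when $\gamma(d-2)\ge2$, where she conjectured new phenomena.

We answer these questions and establish an exponential rate.

**Outline of the results and strategy of the proof.** The following statements hold for all $d\ge1$ and $\gamma>2/d$.

a) **Wellposedness** (Theorem 2.7). Equation (1.1) generates a unique flow $\mu_t=f(t)+a(t)\delta_0$. It preserves mass and order, contracts total variation, and is the limit of Hopf's scheme.

b) **Exponential relaxation for $\gamma(d-2)\le2$** (Theorem 3.4). Every solution converges to $\mu^{(m)}_\infty$ in total variation, and
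$$\|\mu_t-\mu_\infty^{(m)}\|\le Ce^{-\lambda t}\int(1+|v|^2)\,d\mu_0 .$$
For $d=1$ one can take $\lambda=1$. If $m<m_c$, all solutions are bounded after a time that depends on the datum only through $m$.

c) **Universal profile for $\gamma(d-2)<2$** (Proposition 3.6). In the presence of a condensate, $f/f_c\to1$ as $v\to0$. For smooth compactly supported data this holds whenever $f(t)$ is unbounded.

d) **Failure of relaxation for $\gamma(d-2)>2$** (Theorem 4.2). The function $a$ is non-decreasing, and $\mu_t$ converges to some $f_\theta+a_\infty\delta_0$ that need not be the minimiser. In particular, for $\gamma=1$ all solutions relax when $d=3,4$, but not when $d\ge5$.

We do not determine the optimal $\lambda$. For integrable data violating the pointwise bound in Section 2.1, the flow is defined by continuous extension.

The main task is to show that the difference of two solutions gains no mass at the origin. Next to a condensate, the density is large enough for the inward drift to prevent this. At almost all other times, a reflection estimate makes the density asymptotically radial, and it is then either equally large or too small to feed the difference. The two cases are combined by doubling the time variable, as in Kruzhkov [12] and Bénilan [5]. The regularisation, the radially decreasing envelope, and the use of a temporal Lipschitz bound to derive an ODE for the profile come from [8, 10].

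**Conventions.** We write $r=|v|$, $U=\mathbb R^d\setminus\{0\}$ and $\omega=|S^{d-1}|$. The average of $f$ over the orthogonal group is $\bar f$. The total variation norm, and hence the $L^1$ norm, is $\|\cdot\|$. We set
$$\alpha=\frac2\gamma,\qquad\nu=\alpha+2-d,\qquad p=\max\Big\{\alpha,\frac d{1+\gamma}\Big\},\qquad\varphi(z)=z^{1+\gamma}-\alpha z .$$
Thus $\nu<2$ and $p<d$. The condition $\gamma(d-2)\le2$ means $\nu\ge0$, and then $p=\alpha$. If $\nu<0$, then $\alpha<p<d-2$.

**Other models.** Condensation is irreversible for the one-dimensional equation without diffusion [7] and for the Kompaneets equation [2], whose analysis also uses $L^1$ contraction. Our results show that (1.1) behaves like these models exactly when $\nu<0$. For the globally regular case $\gamma=1$, $d=2$, see [6].

## 2 Existence and uniqueness of solutions with condensate

### 2.1 Notion of solution

Let $X=\{f+a\delta_0: f\in L^1_+(\mathbb R^d),\ a\ge0\}$, with the total variation distance. Let $X_p$ be the dense subset on which $r^pf\in L^\infty$. Put
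$$\kappa_0=\alpha^{1/\gamma}\ \ (\nu>0),\qquad\kappa_0=\Big(\frac\alpha{1+\gamma}\Big)^{1/\gamma}\ \ (\nu=0),\qquad\kappa_0=0\ \ (\nu<0).$$
A function $u\ge0$ is *saturated* on a set $I$ of times if
$$\liminf_{v\to0}\ \inf_{t\in I}r^\alpha u(t,v)\ge\kappa_0 .$$

**Definition 2.1.** A *solution* is a curve $\mu_t=f(t)+a(t)\delta_0$ in $C([0,\infty);X)$ with the following properties.

- **(S1)** Its mass is constant.
- **(S2)** $f$ solves (1.1) classically in $(0,\infty)\times U$, and $r^pf$ is bounded on bounded time intervals.
- **(S3)** $f$ is saturated on each compact subset of $\{t>0:a(t)>0\}$.
- **(S4)** If $d=1$, then $\min\{f,f_\theta\}$ is a distributional supersolution in $(0,\infty)\times\mathbb R$ for every $\theta>0$.

Condition (S4) connects the two half-lines. Condition (S3) is void if $\nu<0$, and otherwise excludes $f_\theta+a\delta_0$ with $\theta,a>0$. The minimisers $\mu_\infty^{(m)}$ are always stationary solutions.

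### 2.2 Comparison across the origin

Let $I=[t_1,t_2]$, and let $u_1,u_2\ge0$ be continuous on $(t_1,t_2)\times U$ and $C^{1,2}$ where positive. Suppose that
$$(\partial_t-\mathcal L)u_1-(\partial_t-\mathcal L)u_2\le k\quad\text{on }\{u_1>u_2\},$$
with $k=0$ elsewhere. Kato's inequality for $w=(u_1-u_2)_+$ reads
$$\partial_tw\le\Delta w+\nabla\cdot(vbw)+k,\qquad b=\frac{h(u_1)-h(u_2)}{u_1-u_2}\ge1,\tag{2.1}$$
in distributions on $(t_1,t_2)\times U$. We always assume that $w\in C(I;L^1)$, $u_1\le Cr^{-p}$ and $k\in L^1(I\times\mathbb R^d)$.

Since $bw$ is integrable on $I\times\{r>1\}$, cut-offs at infinity produce no error. At the origin we use $\zeta(r/\rho)$, where $\zeta$ is smooth and non-decreasing, $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. The drift term created by this cut-off is non-positive. Hence, if $\nu\ge0$, we may test (2.1) with bounded radial functions $\psi\ge0$ satisfying $\psi+r|\psi_r|=O(r^n)$ near the origin for some $n>\nu$. Indeed, inserting the cut-off costs $O(\rho^{n-2+d-\alpha})=O(\rho^{n-\nu})$.

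**Lemma 2.2.** We have $\|w(t_2)\|\le\|w(t_1)\|+\iint k$ in each of the following cases.

(a) $u_2$ is saturated on $I$.

(b) $d\ge2$, $u_1$ is independent of time, and, as $r\to0$,
$$\bar u_1=o(r^{2-d})\ \text{ if }d\ge3,\qquad\bar u_1=o(|\log r|)\ \text{ if }d=2.\tag{2.2}$$

*Proof.* (a) If $\nu<0$, test with $\zeta(r/\rho)$. The error is $O(\rho^{d-2-p})$, which tends to zero.

If $\nu\ge0$, test with $\psi=\min\{1,(r/\rho)^n\}$, where $n=\nu+\sigma$ and $\sigma>0$. The singular part of $\Delta\psi$ on $\partial B_\rho$ is negative, and in $B_\rho$
$$\Delta\psi-br\psi_r=n\,r^{-2}\psi\,(\alpha+\sigma-r^2b).$$
On $\{w>0\}$, convexity gives $r^2b\ge r^2h'(u_2)\ge(1+\gamma)\kappa_0^\gamma-o(1)$.

For $\nu>0$ this lower bound is $\alpha+2-o(1)$. With $\sigma=1$ and $\rho$ small, the error is therefore non-positive. For $\nu=0$ the lower bound is $\alpha-o(1)$, so for small $\rho$ the error is at most
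$$C\sigma^2\int_0^\rho(r/\rho)^\sigma\,\frac{dr}r=C\sigma.$$
Let $\rho\to0$, and in the second case let $\sigma\to0$ afterwards.

(b) For $d\ge3$, testing with $\zeta(r/\rho)$ gives an error $C\rho^{-2}\int_{B_{2\rho}\setminus B_\rho}u_1\to0$. For $d=2$, testing with $1-\zeta(\log r/\log\rho)$ gives an error $C|\log\rho|^{-2}\int_{\rho^2}^\rho\bar u_1\,dr/r\to0$. ∎

### 2.3 Barriers

The following assertions are verified in Appendix A.1.

**Lemma 2.3.**

- **(B1)** If $A^\gamma\ge\alpha$, then $Ae^{dt}r^{-p}$ is a supersolution in $(0,\infty)\times U$.
- **(B2)** If $A\ge A_0(d,\gamma)$ and $\eta>0$, then $Ar^{-p}e^{1-r}(1+\eta/r)^d$ is a stationary supersolution in $\{0<r<1\}$.
- **(B3)** Let $\nu\ge0$ and $0<\kappa<\kappa_0$. There is $\delta>0$ such that
$$Z_\kappa(t,v)=\kappa r^{-\alpha}\Big(1-\big(r^2/(2\delta t)\big)^{\delta/2}\Big)_+$$
is a subsolution in $(0,1]\times U$.
- **(B4)** Let $\nu>0$ and $\kappa>\kappa_0$. There is $\delta>0$ such that, for every $A>0$, the function $r^{-\alpha}(\kappa+A(r^2/t)^{\delta/2})$ is a supersolution in $\{0<r^2<t\le\delta\}$.

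Note that $\|Z_\kappa(t)\|\to0$ as $t\to0$. If $\nu\ge0$, Lemma 2.2(a) therefore shows that every solution satisfies
$$a>0\text{ on }[t-\tau,t]\subset(0,\infty),\quad0<\tau\le1\qquad\Longrightarrow\qquad f(t)\ge Z_\kappa(\tau).\tag{2.3}$$

### 2.4 Approximate problems

We use the scheme of [10] with a non-decreasing cut-off. Let $\vartheta$ be smooth and non-decreasing on $(0,\infty)$, with $\vartheta(s)\le s^\gamma$, equality for $s\le1$, and $\vartheta$ constant for $s\ge2$. In (1.1), replace $h$ by
$$h_\varepsilon(s)=s\big(1+\varepsilon^{-\gamma}\vartheta(\varepsilon s)\big).$$
Then $h_\varepsilon=h$ on $[0,1/\varepsilon]$, $h_\varepsilon\le h$, and $1\le h_\varepsilon'\le C_\varepsilon$.

Set $\Psi_\varepsilon(s)=\int_1^s1/h_\varepsilon$. The steady states $\Psi_\varepsilon^{-1}(c-r^2/2)$, $c\in\mathbb R$, are bounded and have Gaussian tails. Every non-negative $C_c^\infty$ function lies below one of them.

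Classical parabolic theory thus gives a global solution $S^\varepsilon_tf_0$ for each such datum $f_0\not\equiv0$. It is positive and smooth for $t>0$, and it has Gaussian decay together with its derivatives $\partial_t,\nabla,\nabla^2$. The flow conserves mass and commutes with orthogonal maps. By Kato's inequality, $\|(S_t^\varepsilon f_0-S^\varepsilon_tg_0)_+\|$ is non-increasing, so $S_t^\varepsilon$ extends to $L^1_+$. The classical solutions also satisfy
$$\frac d{dt}\int r^2f_\varepsilon=2d\|f_\varepsilon\|-2\int r^2h_\varepsilon(f_\varepsilon).\tag{2.4}$$

We call $\mu_0$ *prepared* if it has one of two forms.

- $\mu_0=\phi$ with $0\le\phi\in C_c^\infty(\mathbb R^d)$. We then set $f_{0,\varepsilon}=\phi$.
- $\mu_0=\phi+\chi f_c+a_0\delta_0$, where $0\le\phi\in C_c^\infty(U)$, $a_0\ge0$, and $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ equals $1$ near the origin. We then set $f_{0,\varepsilon}=\phi+\chi F_\varepsilon$, where $F_\varepsilon=\Psi_\varepsilon^{-1}(c_\varepsilon-r^2/2)$ has mass $m_c+a_0$.

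Prepared data are dense in $X$.

In the second case, $c_\varepsilon\to c_*:=\int_1^\infty1/h$. Indeed, $c_\varepsilon\le c_*-\delta$ would give $F_\varepsilon\le f_\delta$ for small $\varepsilon$. On the other hand, $c_\varepsilon\ge c_*+\delta$ would give $F_\varepsilon\ge1/\varepsilon$ on $\{r^2\le2\delta\}$. Both contradict the prescribed mass. Thus $F_\varepsilon\to f_c$ in $C^\infty_{\rm loc}(U)$, and $f_{0,\varepsilon}\to\mu_0$ narrowly.

**Proposition 2.4.** Let $\mu_0$ be prepared and $f_\varepsilon(t)=S_t^\varepsilon f_{0,\varepsilon}$. There is $K$ such that, for small $\varepsilon$, all $t,\rho>0$ and all unit vectors $e$,
$$\|\partial_tf_\varepsilon\|\le K,\qquad\int_{B_\rho}|f_\varepsilon-\bar f_\varepsilon|\le dK\rho^2,\tag{2.5}$$
$$\int_{e^\perp}|\partial_ef_\varepsilon|\le K\ \ (d\ge2),\qquad|f_\varepsilon(t,\rho)-f_\varepsilon(t,-\rho)|\le K\rho\ \ (d=1).\tag{2.6}$$
Along a subsequence, $f_\varepsilon\to f$ in $C^{1,2}_{\rm loc}([0,\infty)\times U)$, and $f_\varepsilon(t)\to\mu_t=f(t)+a(t)\delta_0$ narrowly for all $t$. The curve $\mu$ is Lipschitz in $X$. The function $f$ satisfies (2.5), (2.6) and
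$$\sup_{t\ge0}\Big(\|r^pf(t)\|_\infty+\int r^2f(t)\Big)<\infty .\tag{2.7}$$

*Proof.* **Step 1: time derivative.** Since $F_\varepsilon$ is stationary and converges smoothly away from the origin, $\|\partial_tf_\varepsilon(0)\|\le K$. Contraction propagates this bound.

**Step 2: reflections.** Let $R_e$ be the reflection in $e^\perp$. Fix $t$ and put
$$w=|f_\varepsilon-f_\varepsilon\circ R_e|,\qquad y(x)=\int_{\{v\cdot e=x\}}w .$$
By Kato's inequality, for some $b\ge1$,
$$\Delta w+\nabla\cdot(vbw)\ge-|\partial_tf_\varepsilon-\partial_tf_\varepsilon\circ R_e|.$$
Integration over $\{v\cdot e>x\}$ gives
$$y'(x)+x\int_{\{v\cdot e=x\}}bw\le K\qquad\text{for a.e. }x>0 .$$
Since $y(0)=0$, we get $y(x)\le Kx$. This is (2.6) for $d=1$. For $d\ge2$, divide by $x$ and let $x\to0$.

It also follows that $\int_{B_\rho}w\le K\rho^2$. Every orthogonal map is a product of at most $d$ reflections, so averaging over the group completes (2.5).

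**Step 3: compactness.** The datum $f_{0,\varepsilon}$ lies below a radially non-increasing $C_c^\infty$ function whose mass is bounded uniformly in $\varepsilon$. Let $E_\varepsilon$ be the solution with that datum. The derivative $q=\partial_1E_\varepsilon$ vanishes on $\{v_1=0\}$ and solves
$$\partial_tq=\Delta q+\nabla\cdot(vh_\varepsilon'(E_\varepsilon)q)+h'_\varepsilon(E_\varepsilon)q.$$
By the inequalities of Kato and Gronwall, $q\le0$ persists on $\{v_1>0\}$. Thus $E_\varepsilon(t)$ is radially non-increasing, and
$$f_\varepsilon\le E_\varepsilon\le Cr^{-d}.$$
Local parabolic estimates now give compactness away from the origin. By (2.4), the second moments are uniformly bounded. This yields the narrow convergence, and (2.5), (2.6) pass to the limit.

Finally, for large $A$, the barrier (B2) dominates $f$ at $t=0$, at $r=1$, and for $r$ near $0$. The maximum principle and the limit $\eta\to0$ give $f\le Cr^{-p}$ in $B_1$. Outside $B_1$ we use $r^{-d}\le r^{-p}$. ∎

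We call any curve obtained in this way a *prepared limit*.

### 2.5 Behaviour of the limit at the origin

**Proposition 2.5.** Every prepared limit is a solution.

*Proof.* Properties (S1) and (S2) have been shown. For small $\varepsilon$, the function $f_\theta$ is a steady state of the regularised equation. Hence $\min\{f_\varepsilon,f_\theta\}$ is a supersolution, and (S4) follows by dominated convergence.

It remains to prove (S3) for $\nu\ge0$. Fix $\kappa<\kappa_0$, and let $t_1>0$ satisfy $a(t_1)\ge c>0$. It suffices to find $\tau\in(0,1]$, independent of $t_1$, such that $f(t_1+t)\ge Z_\kappa(t)$ for $0<t\le\tau$.

**Step 1: a radial solution below $f$.** Choose $\rho_\varepsilon\to0$ so slowly that
$$q_\varepsilon(0):=\big(1-\zeta(r/\rho_\varepsilon)\big)\bar f_\varepsilon(t_1)$$
has mass tending to $a(t_1)$. Let $q_\varepsilon(t)=S_t^\varepsilon q_\varepsilon(0)$. Since $q_\varepsilon(t)\le E_\varepsilon(t_1+t)$, a subsequence converges in $(0,\infty)\times U$ to a radial classical solution $q$.

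By (2.5) and contraction, $\|(q_\varepsilon(t)-f_\varepsilon(t_1+t))_+\|\le4dK\rho_\varepsilon^2$. Therefore
$$q(t)\le f(t_1+t)\le Cr^{-\alpha}.$$
By (2.4), $\int r^2q(t)\le2dmt$, where $m=\|\mu_0\|$. Hence $\|q(t)\|\le CR^{d-\alpha}+2dmt/R^2$ for every $R$. We can thus choose $\tau$, independent of $t_1$, so that $\hat q=\max\{q,Z_\kappa\}$ satisfies $\|\hat q(t)\|\le c/2$ on $(0,\tau]$. Moreover, $\|\hat q(t)\|\to0$ as $t\to0$.

**Step 2: comparison of partial masses.** Put
$$W(t,r)=\int_{|v|>r}(\hat q-q_\varepsilon)\,dv.$$
The function $\hat q$ is a subsolution and $h_\varepsilon\le h$. Consequently, in the weak sense,
$$W_t\le W_{rr}-\frac{d-1}rW_r+rbW_r,\qquad b=\frac{h(\hat q)-h(q_\varepsilon)}{\hat q-q_\varepsilon}.$$
Fix $\varepsilon$ small. Then $W_+\to0$ uniformly as $t\to0$ and as $r\to\infty$. Also $W<0$ for small $r$, uniformly in $t\le\tau$, because $q_\varepsilon$ is bounded and has mass greater than $c/2$.

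Thus, for $\delta>0$, the function $(W-\delta)_+$ has compact support in $(0,\tau]\times(0,\infty)$, where the coefficients are bounded. The weak maximum principle gives $W\le0$.

Letting $\varepsilon\to0$, we find $\int_{|v|>r}(\hat q-q)\le0$ for every $r>0$. Hence $Z_\kappa(t)\le q(t)\le f(t_1+t)$. ∎

**Lemma 2.6 (Dichotomy).** Let $\nu\ge0$, let $\mu$ be a prepared limit, and let $t>0$ satisfy $\int\partial_tf(t)=0$. Then one of the following holds.

(i) $r^\alpha f(t,v)\to\alpha^{1/\gamma}$ as $v\to0$.

(ii) If $d\ge2$, then $f(t)$ satisfies (2.2). If $d=1$, then $f(t)\in C^1(\mathbb R)$ and $\mathcal Lf(t)=\partial_tf(t)$ in $\mathcal D'(\mathbb R)$.

*Proof.* **Step 1: asymptotic isotropy.** By (2.7) and interior estimates on parabolic cylinders of radius comparable to $\rho$, the functions $f^\rho=\rho^\alpha f(t,\rho\,\cdot)$ are bounded in $C^2_{\rm loc}(U)$ as $\rho\to0$. The bound is uniform for $t$ bounded away from zero. We claim that
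$$r^\alpha|f-\bar f|\to0\qquad\text{as }v\to0.\tag{2.8}$$

If $\nu>0$, then (2.5) gives $\|f^\rho-\bar f^\rho\|_{L^1(B_2)}\le C\rho^\nu$. Interpolation yields (2.8), uniformly for $t$ bounded away from zero.

If $\nu=0$, then $d\ge3$. By (2.6), for each $R$ and $e$,
$$\int_{e^\perp\cap B_R}|\partial_ef^\rho|=\int_{e^\perp\cap B_{R\rho}}|\partial_ef|\to0 .$$
Every $C^1_{\rm loc}$ limit of $f^\rho$ therefore has vanishing tangential derivatives. It is radial, and (2.8) follows.

**Step 2: an ODE.** Integrating the equation over $\{|v|>r\}$ gives
$$j(r):=r^{d-1}\big(\bar f_r+r\,\overline{h(f)}\big)=-\omega^{-1}\int_{|v|>r}\partial_tf .$$
Thus $|j|\le K/\omega$. By (2.8), the bounded function $z=r^\alpha\bar f$ satisfies
$$rz_r=-\varphi(z)+r^\nu j+o(1)\qquad(r\to0).\tag{2.9}$$
Our hypothesis gives $j(0+)=0$. Near $r=0$, the function $z$ can therefore cross any level at which $\varphi\ne0$ in one direction only. So $z$ has a limit, and this limit must be a zero of $\varphi$. If it is $\alpha^{1/\gamma}$, we have (i).

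**Step 3: the case $z\to0$.** Now $r^2f^\gamma\to0$, so
$$-\bar f_r\le o(1)\,\bar f/r+o(r^{1-d}).$$
Hence $-(r^\sigma\bar f)_r\le o(r^{\sigma+1-d})$ for each $\sigma>0$. For $d\ge3$, the choice $\sigma=1/2$ gives (2.2).

For $d\le2$, the choice $\sigma=\alpha/2$ gives $z\le Cr^{\alpha/2}$. The Lipschitz bound for $f^\rho$ on the unit sphere then yields $r^\alpha f\le Cr^{\alpha/(2d)}$. This improves the inequality to
$$-\bar f_r\le Cr^{1/d-1}\bar f+o(r^{1-d}).$$
Gronwall's lemma gives (2.2) for $d=2$ and boundedness for $d=1$.

In the latter case, $f(t)$ is continuous at $0$ by (2.6). The flux $f_v+vh(f)$ has one-sided limits at $0$ because $\partial_tf\in L^1$, and they agree because $j(0+)=0$. This proves (ii). ∎

### 2.6 Existence, uniqueness and contraction

**Theorem 2.7 (Wellposedness).** Let $d\ge1$ and $\gamma>2/d$. Every $\mu_0\in X_p$ is the initial value of exactly one solution. Any two solutions satisfy
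$$\|(\mu_t-\tilde\mu_t)_+\|\le\|(\mu_0-\tilde\mu_0)_+\|.\tag{2.10}$$
The solution map thus extends uniquely to a strongly continuous semigroup $S_t$ of mass- and order-preserving contractions of $X$. For every $f_0\in L^1_+$, we have $S_t^\varepsilon f_0\to S_tf_0$ narrowly as $\varepsilon\to0$.

*Proof.* **Step 1: comparison with a prepared limit.** Let $\mu=f+a\delta_0$ be a solution of mass $m$. Let $\tilde\mu=g+\tilde a\delta_0$ be a prepared limit of mass $\tilde m$. Define
$$P(t,s)=\|(f(t)-g(s))_+\|,\qquad N(t,s)=\|(g(s)-f(t))_+\|+m-\tilde m .$$
Mass conservation gives $N-P=a(t)-\tilde a(s)$, and therefore
$$\Lambda(t,s):=\|(\mu_t-\tilde\mu_s)_+\|=\max\{P,N\}.$$
These functions are continuous and $K$-Lipschitz in $s$, with
$$\partial_sP=-\int_{\{f(t)>g(s)\}}\partial_sg,\qquad\partial_sN=\int_{\{g(s)>f(t)\}}\partial_sg .$$

Fix $s>0$, and regard $g(s)$ as a stationary function with $\mathcal Lg(s)=\partial_sg(s)\in L^1$. Lemma 2.2 gives the following inequalities between distributions in $t$.

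1. $\partial_tP\le-\partial_sP$ on $(0,\infty)$, if $g(s)$ is saturated.
2. $\partial_tN\le-\partial_sN$ on the open set $\{t>0:a(t)>0\}$.
3. $\partial_tN\le-\partial_sN$ on $(0,\infty)$, if $g(s)$ satisfies Lemma 2.6(ii).

For $d=1$, item 3 needs a separate argument. Choose $\theta>0$ with $f_\theta>g(s)$ near $0$, and put $\hat f=\min\{f,f_\theta\}$. Near $0$ we have $(g(s)-f)_+=(g(s)-\hat f)_+$. By (S4), $(\partial_t-\partial_v^2)\hat f$ is the sum of a Radon measure and the $v$-derivative of a bounded function. Heat kernel estimates give $\partial_v\hat f\in L^1_{\rm loc}$. So $(\partial_t-\partial_v^2)(g(s)-\hat f)$ is bounded above by the locally integrable function
$$\partial_v\big(v(h(g(s))-h(\hat f))\big)-\partial_sg(s).$$
Kato's inequality (2.1) therefore holds across $v=0$, and item 3 follows.

We claim that $\partial_t\Lambda\le-\partial_s\Lambda$ for a.e. $s$. We have $\int\partial_sg=-\tilde a'(s)=0$ a.e. on $\{\tilde a=0\}$. By (S3) and Lemma 2.6, almost every $s$ falls into one of two cases.

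*Case 1: $\tilde a(s)=0$ and $g(s)$ satisfies Lemma 2.6(ii).* Then $\Lambda(\cdot,s)=N(\cdot,s)$, and item 3 applies.

*Case 2: $g(s)$ is saturated.* By item 1, $P-Kt$ is non-increasing. By items 1 and 2, $\Lambda-Kt$ is non-increasing on each component of $\{a>0\}$. Suppose $a$ vanishes somewhere in $[t_1,t_2]$, and let $t_*$ be its last zero there. Since $\Lambda=P$ at $t_*$,
$$\Lambda(t_2,s)\le P(t_*,s)+K(t_2-t_*)\le\Lambda(t_1,s)+K(t_2-t_1).$$
So $\Lambda-Kt$ is non-increasing everywhere, and it suffices to check the claim for pointwise derivatives almost everywhere. On $\{\Lambda=P\}$ it follows from item 1. On $\{\Lambda>P\}\subset\{a>0\}$ it follows from item 2.

Thus $(\partial_t+\partial_s)\Lambda\le0$ in $\mathcal D'((0,\infty)^2)$. By continuity, $\Lambda(t,t)$ is non-increasing on $[0,\infty)$. So is $\|\mu_t-\tilde\mu_t\|=2\Lambda(t,t)-m+\tilde m$.

**Step 2: general data.** Given $\mu_0\in X_p$, choose prepared data $\mu_0^n\to\mu_0$ whose densities are at most $Ar^{-p}$, with a fixed $A\ge\alpha^{1/\gamma}$. By Step 1, corresponding prepared limits $\mu^n$ converge in $X$, uniformly in time, to a curve $\mu$.

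By (B1) and Lemma 2.2(a), $f^n\le Ae^{dt}r^{-p}$. Hence $\mu$ satisfies (S2). Properties (S1) and (S4) pass to the limit. So does (2.3), because $a^n\to a$ uniformly, and (2.3) implies (S3). This proves existence.

By Step 1, every solution with datum $\mu_0$ is the limit of the $\mu^n$. This gives uniqueness and (2.10). Uniqueness also shows that the whole family $S^\varepsilon_tf_0$ converges when $f_0\in C_c^\infty$. Contraction extends this to $L^1_+$. ∎

From now on, $\mu_t=f(t)+a(t)\delta_0$ denotes $S_t\mu_0$.

## 3 Finite-time condensation and relaxation to equilibrium for $\gamma(d-2)\le2$

Throughout this section, $\nu\ge0$.

### 3.1 Comparison of concentrations

The symmetrisation method of Talenti [14] and Bandle [3] applies to (1.1), because $h(f)$ is constant on level sets of $f$ and $\nabla\cdot v=d$. For a regularised solution $f_\varepsilon$ with $C_c^\infty$ datum, put
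$$M_\varepsilon(t,r)=\sup\Big\{\int_Ef_\varepsilon(t):|E|=|B_r|\Big\}.$$

**Lemma 3.1.** Let $\hat M\in C([t_1,t_2]\times[0,R])$ be smooth for $t>t_1$ and $0<r<R$. Write $\hat M_r=\omega r^{d-1}\hat f$, and assume that $\hat f>0$, $\hat f_r<0$ and
$$\hat M_t\ge\omega r^{d-1}\big(\hat f_r+rh(\hat f)\big).\tag{3.1}$$
If $M_\varepsilon\le\hat M$ on the parabolic boundary, then $M_\varepsilon\le\hat M$ throughout.

The proof is in Appendix A.2.

**Lemma 3.2.** There are $\eta_0,r_*,C_0>0$, depending only on $d$ and $\gamma$, with the following property. Let $r_0\le r_*$, $\delta\ge0$ and $t_2=t_1+r_0^2/(d-\alpha)$. If
$$M_\varepsilon\le\eta_0r^{d-\alpha}+\delta\quad\text{on }[t_1,t_2]\times[0,r_0],$$
then $M_\varepsilon(t_2,r)\le C_0r_0^{-\alpha}r^d+\delta$ for $r\le r_0$.

*Proof.* Let $\varsigma=r^2+(d-\alpha)(t-t_1)$, $g=\eta\varsigma^{-\alpha/2}$ and $\hat M=\omega r^dg+\delta$. Then $\hat f=g\,(d-\alpha r^2/\varsigma)$ is positive and strictly decreasing in $r$. Inequality (3.1) becomes
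$$g_t-g_{rr}-\frac{d+1}rg_r\ge h(\hat f).$$
The left side is at least $\frac12\alpha(d-\alpha)g/\varsigma$. The right side is at most $(d\varsigma+d^{1+\gamma}\eta^\gamma)g/\varsigma$, and $\varsigma\le2r_*^2$. So (3.1) holds if $\eta$ and $r_*$ are small. With $\eta_0=2^{-\alpha/2}\omega\eta$ the boundary values are ordered, and Lemma 3.1 applies. ∎

**Proposition 3.3 (Universal bound below the critical mass).** For $m<m_c$ there are $T$ and $C$, depending only on $d,\gamma,m$, such that every $\mu_0\in X$ of mass $m$ satisfies $a(t)=0$ and $f(t)\le C$ for $t\ge T$. In particular, $f$ is a classical solution in $(T,\infty)\times\mathbb R^d$.

*Proof.* Fix $m'\in(m,m_c)$. By approximation, it suffices to bound the regularised solutions of mass at most $m'$, uniformly in $\varepsilon$.

Choose $\theta>0$ and $R$ with $\int_{B_R}f_\theta>m'$. For small $\eta>0$, the function
$$G=(1-\eta)f_\theta+\eta f_c/2$$
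satisfies $\int_{B_R}G\ge m'$. By convexity of $h$,
$$\omega r^{d-1}\big(G_r+rh(G)\big)\le-\tfrac12\omega\eta(1-2^{-\gamma})\,r^df_c^{1+\gamma}\le-J\qquad\text{on }(0,R]$$
for some $J>0$. The last step uses $r^df_c^{1+\gamma}\asymp r^{-\nu}$ and $\nu\ge0$.

Apply Lemma 3.1 to $\hat M=m'-J(t-t_1)+\int_{B_r}G$ on $[t_1,t_1+m'/J]\times[0,R]$. Since $t_1\ge0$ is arbitrary,
$$M_\varepsilon(t,r)\le\int_{B_r}G\le C_\theta r^d+C(d,\gamma)\,\eta\,r^{d-\alpha}\qquad(t\ge m'/J,\ r\le R).$$
Choose $\eta$ small, and then $r_0$ small. Lemma 3.2 with $\delta=0$ gives $M_\varepsilon(t,r)\le Cr^d$ for $r\le r_0$ and $t\ge T:=m'/J+r_0^2/(d-\alpha)$. Letting $r\to0$ gives the $L^\infty$ bound. ∎

### 3.2 Asymptotic behaviour

**Theorem 3.4 (Exponential relaxation).** Let $\gamma>2/d$ and $\gamma(d-2)\le2$, and let $\mu_0\in X$ have mass $m>0$.

(i) We have $\|\mu_t-\mu_\infty^{(m)}\|\to0$. In particular, $a(t)\to(m-m_c)_+$, so a condensate is present at all large times if $m>m_c$.

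(ii) There are $C,\lambda>0$, depending only on $d$, $\gamma$ and $\min\{m,m_c\}$, such that
$$\|\mu_t-\mu_\infty^{(m)}\|\le Ce^{-\lambda t}\int(1+|v|^2)\,d\mu_0 .$$

(iii) If $d=1$, then for every $\tilde\mu_0\in X$ of mass $\tilde m$,
$$\|\mu_t-\tilde\mu_t\|\le|m-\tilde m|+\frac2{\sqrt{e^{2t}-1}}\int|v|\,d|\mu_0-\tilde\mu_0| .$$

The proof uses a quantitative form of Lemma 2.2: a sufficiently strong drift absorbs the difference of two solutions at the origin.

**Lemma 3.5.** In the setting of Section 2.2, let $k=0$, $\sigma>0$ and $n=\nu+\sigma$. Assume that
$$r^2b\ge\alpha+\sigma+r^2/4\qquad\text{on }\{w>0\}.\tag{3.2}$$
If $t_2-t_1\ge1$, then
$$\|w(t_2)\|\le C_ne^{-n(t_2-t_1)/4}\int r^nw(t_1).$$

*Proof.* Let $\Gamma(\xi)=c_n\int_0^\xi x^{n-1}e^{-x^2/2}dx$, normalised by $\Gamma(\infty)=1$. Let $\varrho(t)^2=4(e^{t/2}-1)$. The function $\psi=\Gamma(r/\varrho(t))$ is increasing in $r$ and solves
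$$\psi_t=\psi_{rr}+\Big(\frac{1-n}r-\frac r4\Big)\psi_r .$$
Since $1-n=d-1-\alpha-\sigma$, assumption (3.2) gives $\psi_t\ge\Delta\psi-br\psi_r$ on $\{w>0\}$.

Test (2.1) with $\psi(t_2+\delta-t,r)$, which is admissible because $n>\nu$, and let $\delta\to0$. This gives
$$\|w(t_2)\|\le\int\Gamma\big(r/\varrho(t_2-t_1)\big)\,w(t_1).$$
It remains to use $\Gamma(\xi)\le C\xi^n$. ∎

*Proof of Theorem 3.4.* Given $\mu_0$, replace its density $f_0$ by $\min\{f_0,L\}\mathbf 1_{B_L}$ and add the removed mass to the origin. This preserves the mass, does not increase the second moment, and converges to $\mu_0$ as $L\to\infty$. By contraction, (i) follows from (ii), and it suffices to prove (ii) for $\mu_0\in X_p$. Put
$$\mathcal M=\int(1+r^2)\,d\mu_0,\qquad P(t)=\|(f(t)-f_c)_+\|,\qquad N(t)=\|(f_c-f(t))_+\| .$$

**Step 1: the excess over $f_c$.** Let $b$ be the difference quotient of $h$ between $f$ and $f_c$. Wherever $f\ge cf_c$ with $c\in[0,1)$, convexity gives
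$$b\ge1+\frac{1-c^{1+\gamma}}{1-c}\,f_c^\gamma .$$
Taking $c=0$, we have everywhere
$$r^2b\ge\frac{r^2}{1-e^{-r^2/\alpha}}\ge\alpha+\frac{r^2}2 .$$

Let $Z_*=Z_{\kappa_0/2}(1)$. On a fixed small ball, $Z_*\ge cf_c$ for some $c>0$. At points of this ball where $f\ge\min\{Z_*,f_c\}$, the last estimate improves by a positive constant. Outside the ball, $r^2/4$ is bounded below. So there is $\sigma=\sigma(d,\gamma)\in(0,2-\nu)$ such that the inequality in (3.2) holds wherever $f\ge\min\{Z_*,f_c\}$.

In particular, it holds on $\{f>f_c\}$. With $n=\nu+\sigma<2$, Lemma 3.5 gives
$$P(t)\le C\mathcal Me^{-nt/4}.\tag{3.3}$$

**Step 2: the case $m\ge m_c$.** Here $a=m-m_c+N-P$. Consequently
$$\|\mu_t-\mu_\infty^{(m)}\|=2\max\{P(t),N(t)\},$$
and this quantity is non-increasing by (2.10). Let $t\ge4$.

If $a(s)=0$ for some $s\in[t/2,t]$, then $N(s)\le P(s)$. Hence
$$\|\mu_t-\mu_\infty^{(m)}\|\le2P(s)\le C\mathcal Me^{-nt/8}.$$

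Otherwise, (2.3) gives $f\ge Z_*$ on $[t/2+1,t]$. Lemma 3.5, applied to $(f_c-f)_+$, then yields
$$N(t)\le Ce^{-nt/8}\int r^nf_c.$$
Together with (3.3) and $\mathcal M\ge m_c$, this proves (ii) with $\lambda=n/8$.

**Step 3: the case $m<m_c$.** Write $\mu^{(m)}_\infty=f_\theta$. At time $t/2$, move the mass of $(f-f_c)_+$ to the origin. By (3.3) and contraction, this changes $\mu_t$ by at most $C\mathcal Me^{-nt/8}$. The bound $f\le f_c$ is preserved by Lemma 2.2(a). In view of Proposition 3.3, it thus suffices to treat classical solutions on $\mathbb R^d$ with $f\le\min\{C,f_c\}$.

Put $\mathsf G=e^{-r^2/2}$ and
$$\mathsf u(s,v)=\mathsf G^{-1}s(1+s^\gamma)^{-1/\gamma},\qquad u=\mathsf u(f,v),\qquad\mathcal E=\int\!\!\int_{f_\theta}^{f}\big(\mathsf u(s,v)-e^{-\theta}\big)\,ds\,dv .$$
Then $0\le u\le1$ and $\mathsf u(f_\theta,v)=e^{-\theta}$. For bounded $s$ we have $\partial_s\mathsf u\asymp\mathsf G^{-1}$. Hence
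$$|f-f_\theta|\asymp\mathsf G\,|u-e^{-\theta}|,\qquad\mathcal E\asymp\int\mathsf G\,(u-e^{-\theta})^2\le C .$$

The flux is $\nabla f+vh(f)=\mathsf G(1+f^\gamma)^{1+1/\gamma}\nabla u$. Let $\langle u\rangle$ be the Gaussian mean of $u$. The Gaussian Poincaré inequality gives
$$\mathcal E'\le-\int\mathsf G|\nabla u|^2\le-\int\mathsf G\,(u-\langle u\rangle)^2 .$$
The integration by parts is justified by cut-offs, since $u$ and $f$ are bounded. As $f$ and $f_\theta$ have equal mass,
$$\mathcal E\le\int(f-f_\theta)(u-e^{-\theta})=\int(f-f_\theta)(u-\langle u\rangle)\le C\mathcal E^{1/2}\Big(\int\mathsf G\,(u-\langle u\rangle)^2\Big)^{1/2}.$$
Thus $\mathcal E'\le-c\,\mathcal E$. Since $\|f-f_\theta\|^2\le C\mathcal E$, assertion (ii) follows.

**Step 4: proof of (iii).** By approximation, it suffices to consider the difference $w$ of two regularised solutions. It solves $w_t=w_{vv}+(vbw)_v$, where $1\le b\le C_\varepsilon$ and $b$ is smooth for $t>0$. For $0<s<t$ we therefore have
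$$w(t)=\int w(s,x)\,\Pi_x\,dx,$$
where $\Pi_x$ is the law at time $t$ of the diffusion $dY=-b(\cdot,Y)Y\,dt+\sqrt2\,dB$ with $Y_s=x$.

We use the reflection coupling of Lindvall and Rogers [13]. Let $x>0$; the case $x<0$ is symmetric. Let $Y'$ solve the same equation with $Y'_s=0$ and noise $-B$. Let $O$ solve $dO=-O\,dt+\sqrt2\,dB$ with $O_s=x$.

Since $b\ge1$, we have $Y\le O$ and $-Y'\le O$ until $O$ first vanishes. By that time $Y$ and $Y'$ have met, and we let them coincide afterwards. The process $e^{t-s}O_t$ is a Brownian motion started at $x$ and run with clock $e^{2(t-s)}-1$. Hence
$$\|\Pi_x-\Pi_0\|\le2\,\mathbb P\big(O>0\text{ on }[s,t]\big)\le\frac{2|x|}{\sqrt{e^{2(t-s)}-1}} .$$
Write $w(t)=(\int w)\,\Pi_0+\int w(s,x)(\Pi_x-\Pi_0)\,dx$ and let $s\to0$. ∎

### 3.3 Spatial profile of the singularity

**Proposition 3.6.** Let $\gamma(d-2)<2$, $\mu_0\in X_p$ and $t_0>0$.

(i) We have $\limsup_{v\to0}f(t_0,v)/f_c(v)\le1$. If $a(t_0)>0$, then $f(t_0,v)/f_c(v)\to1$ as $v\to0$.

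(ii) If $\mu_0\in C_c^\infty(\mathbb R^d)$, then either $f(t_0,v)/f_c(v)\to1$ as $v\to0$, or $a(t_0)=0$ and $f(t_0)$ is bounded.

*Proof.* (i) Let $\kappa>\kappa_0$. Start the barrier (B4) shortly before $t_0$, with $A\ge\sup_{t\le t_0}\|r^\alpha f(t)\|_\infty$. The density can exceed the barrier only in the region where (B4) is a supersolution, and this region shrinks to the origin at the starting time. Lemma 2.2(a) gives $\limsup_{v\to0}r^\alpha f(t_0,v)\le\kappa$. Since $r^\alpha f_c\to\kappa_0$, the upper bound follows. The lower bound is (S3).

(ii) Since $\nu>0$ and $|j|\le K/\omega$, equation (2.9) reads $rz_r=-\varphi(z)+o(1)$ at every time, uniformly for $t\ge t_0/2$. So $z(t_0,0+)$ is $\kappa_0$ or $0$. The first value gives the first alternative, by (2.8).

Suppose that $z(t_0,0+)=0$, and let $\eta>0$ be small. Choose $r_1$ such that $z(t_0,r_1)<\eta$ and the error term is smaller in modulus than $-\varphi(\eta)$ for $r\le r_1$. For $t$ in a compact neighbourhood $I$ of $t_0$, we still have $z(t,r_1)<\eta$. Since $z_r>0$ wherever $z=\eta$ and $r\le r_1$, it follows that $z<\eta$ on $I\times(0,r_1]$.

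By (2.8), $f\le2\eta r^{-\alpha}+C$ on $I$. By (S3), $a=0$ on $I$. Scheffé's lemma and (2.5) now give $f_\varepsilon\to f$ in $C(I;L^1)$. For small $\eta$ and $r_0$, Lemma 3.2 therefore applies with $t_2=t_0$ and $\delta=\sup_I\|f_\varepsilon-f\|$. Letting $\varepsilon\to0$ shows that $f(t_0)$ is bounded. ∎

## 4 The problem for $\gamma(d-2)>2$

We first show that data of small kinetic energy condense almost completely. The proof is a version of Toscani's virial argument [15] and is valid for all $\gamma>2/d$.

**Proposition 4.1.** For $m,\delta>0$ there is $E>0$ with the following property. If $\mu_0\in X$ has mass $m$ and $\int r^2d\mu_0\le E$, then $a(t)>m-\delta$ for some $t\le E$.

*Proof.* By (2.4), approximation and Fatou's lemma,
$$\int r^2f(t)+2\int_0^t\!\!\int r^2h(f)\le E+2dmt .$$
Hence, at some time $t\le E$,
$$\int r^2f^{1+\gamma}\le\tfrac12+dm,\qquad\int r^2f\le(1+2dm)E.$$
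At this time, Hölder's inequality gives
$$\|f(t)\|\le\Big(\tfrac12+dm\Big)^{\frac1{1+\gamma}}\Big(\int_{B_R}r^{-\alpha}\Big)^{\frac\gamma{1+\gamma}}+\frac{(1+2dm)E}{R^2}.$$
Since $\alpha<d$, the right side is less than $\delta$ if we choose first $R$ and then $E$ small. ∎

If $\nu\ge0$ and $m<m_c$, this condensate later disappears, by Proposition 3.3. If $\nu<0$, it is permanent.

**Theorem 4.2 (Irreversible condensation).** Let $\gamma(d-2)>2$, and let $\mu_0\in X$ have mass $m>0$.

(i) The function $a$ is non-decreasing.

(ii) There are $\theta\in[0,\infty]$ and $a_\infty\ge(m-m_c)_+$ such that $\|\mu_t-f_\theta-a_\infty\delta_0\|\to0$, where $f_\infty:=0$. In particular, a condensate forms in finite time if $m>m_c$.

(iii) There is $E=E(d,\gamma,m)>0$ such that no solution of mass $m$ with $\int r^2d\mu_0\le E$ converges to $\mu_\infty^{(m)}$. This includes smooth, radial, compactly supported data.

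*Proof.* (i) For $\mu_0\in X_p$, apply Lemma 2.2(a) with $u_1=f$ and $u_2=0$. It shows that $\|f(t)\|$ is non-increasing. The general case follows by density.

(ii) The measures $f_\theta+a\delta_0$, with $\theta\in[0,\infty]$ and $a\ge0$, are stationary solutions and form a closed subset of $X$. By contraction, it suffices to treat prepared data.

Let $\phi_\varepsilon(s,v)=\Psi_\varepsilon(s)+r^2/2$, and put
$$\mathcal E_\varepsilon(t)=\int\!\!\int_0^{f_\varepsilon(t)}e^{\phi_\varepsilon(s,v)}\,ds\,dv\ge0 .$$
Since $\phi_\varepsilon(f_{0,\varepsilon},v)$ is bounded above uniformly in $\varepsilon$, so is $\mathcal E_\varepsilon(0)$. Moreover,
$$\mathcal E_\varepsilon'=-\int\frac{e^{\phi_\varepsilon(f_\varepsilon,v)}}{h_\varepsilon(f_\varepsilon)}\,|\nabla f_\varepsilon+vh_\varepsilon(f_\varepsilon)|^2 .$$
On any compact set $D\subset U$, the weight is bounded below uniformly in $\varepsilon$ and $t$, because $e^{\Psi_\varepsilon(s)}\ge\min\{s,1\}$ and $f_\varepsilon\le Cr^{-d}$. Therefore
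$$\int_0^\infty\!\!\int_D|\nabla f+vh(f)|^2<\infty.$$

By (2.7) and interior estimates, there are times $t_n\to\infty$ along which $f(t_n)$ converges in $L^1\cap C^1_{\rm loc}(U)$ to a non-negative solution of $\nabla g+vg(1+g^\gamma)=0$ in $U$. Since $d\ge3$, this solution is radial and equals $f_\theta$ for some $\theta\in[0,\infty]$.

Thus $\mu_{t_n}\to f_\theta+a_\infty\delta_0$, where $a_\infty=m-\|f_\theta\|\ge(m-m_c)_+$. The distance to this stationary solution is non-increasing, so the whole curve converges.

(iii) Apply Proposition 4.1 with $\delta=\min\{m,m_c\}$. By (i), $a_\infty>(m-m_c)_+$, so the limit in (ii) is not the minimiser. ∎

## Appendix

### A.1 Verification of the barriers

*(B1) and (B2).* For a positive radial function $u$, put $Q=-ru_r/u$. Then
$$\frac{r^2\mathcal Lu}u=Q(Q+2-d)-rQ_r+r^2(d-Q)-r^2u^\gamma\big((1+\gamma)Q-d\big).$$
Note that $(1+\gamma)p-d=\nu_+$ and $p(p+2-d)\le\alpha\nu_+$.

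For (B1), $Q=p$, and the formula gives $\mathcal Lu\le du=\partial_tu$.

For (B2), $Q=p+Q_1$, where
$$Q_1=r+\frac{d\eta}{r+\eta}\in[r,d+1],\qquad-r\,\partial_rQ_1\le Q_1.$$
Also $r^2u^\gamma\ge A^\gamma$ for $r\le1$. Hence
$$\frac{r^2\mathcal Lu}u\le(\alpha-A^\gamma)\nu_++\big(C(d,\gamma)-A^\gamma\big)Q_1,$$
which is non-positive for large $A$.

*(B3) and (B4).* Write $u=r^{-\alpha}z(t,y)$ with $y=\log r$. Then
$$r^{2+\alpha}(\mathcal L-\partial_t)u=z_{yy}+\big(\varphi'(z)-\nu+r^2\big)z_y-\nu\varphi(z)+(2-\nu)r^2z-r^2z_t .\tag{A.1}$$

For (B3), write $z=\kappa(1-\xi)$ with $\xi=(r^2/(2\delta t))^{\delta/2}$. Where $z>0$, we have $r^2<2\delta t\le2\delta$ and
$$z_y=-\kappa\delta\xi,\qquad z_{yy}=-\kappa\delta^2\xi,\qquad r^2z_t\le\kappa\delta^2\xi.$$
So (A.1) is at least
$$\kappa\delta\xi\,\big(\nu-\varphi'(z)-4\delta\big)-\nu\varphi(z).$$
If $\nu=0$, then $\varphi'(z)\le\varphi'(\kappa)<0$, and this is non-negative for small $\delta$.

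If $\nu>0$, then $\varphi\le0$ on $[0,\kappa]$. Where $\varphi'(z)\le0$, it suffices that $4\delta\le\nu$. Where $\varphi'(z)>0$, we have $-\nu\varphi(z)\ge-\nu\varphi(\kappa)>0$, which dominates the first term for small $\delta$. Taking the positive part preserves the subsolution property.

For (B4), we have $z\ge\kappa$ and $r^2\le\delta$. For $\delta\le1$, each of $z_y$, $z_{yy}$ and $-r^2z_t$ lies in $[0,\delta z]$. So (A.1) is at most
$$\big(C\delta-\nu(1-\alpha\kappa^{-\gamma})\big)z^{1+\gamma},$$
with $C$ independent of $A$. This is negative for small $\delta$. ∎

### A.2 Proof of Lemma 3.1

Suppose the assertion fails. Then, for small $\delta>0$, the function $M_\varepsilon-\hat M-\delta(t-t_1)$ has a positive maximum at some $(t_0,r_0)$ with $t_0>t_1$ and $0<r_0<R$. We work at time $t_0$.

Let $f^\#$ be the symmetric decreasing rearrangement of $f_\varepsilon$, which is continuous. Define $\rho(c)$ by $|B_{\rho(c)}|=|\{f_\varepsilon>c\}|$. Maximality in $r$ gives
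$$c_0:=f^\#(r_0)=\hat f(r_0),$$
and it provides radii $r_n\uparrow r_0$ with $f^\#(r_n)\ge c_n:=\hat f(r_n)>c_0$. Hence $\rho(c_0)=r_0$, and $r_n\le\rho\le r_0$ on $(c_0,c_n)$. It follows that
$$\int_{c_0}^{c_n}|\rho'|\le r_0-r_n=(c_n-c_0)\big(|\hat f_r(r_0)|^{-1}+o(1)\big).$$
By Sard's theorem, there are regular values $c\downarrow c_0$ with $|\rho'(c)|\le|\hat f_r(r_0)|^{-1}+o(1)$.

For a regular value $c$, the coarea formula gives $\int_{\{f_\varepsilon=c\}}|\nabla f_\varepsilon|^{-1}=\omega\rho^{d-1}|\rho'|$. The divergence theorem and the Cauchy–Schwarz and isoperimetric inequalities then yield
$$\int_{\{f_\varepsilon>c\}}\partial_tf_\varepsilon=-\int_{\{f_\varepsilon=c\}}|\nabla f_\varepsilon|+d\,h_\varepsilon(c)|B_\rho|\le\omega\rho^{d-1}\Big(-\frac1{|\rho'|}+\rho\,h(c)\Big).$$
Let $c\downarrow c_0$ along the chosen values, and put $E=\{f_\varepsilon(t_0)>c_0\}$. By (3.1),
$$\int_E\partial_tf_\varepsilon\le\hat M_t(t_0,r_0).$$

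On the other hand, $\int_Ef_\varepsilon(t)\le M_\varepsilon(t,r_0)$ for all $t$, with equality at $t_0$. Maximality in $t$ therefore gives $\int_E\partial_tf_\varepsilon\ge\hat M_t(t_0,r_0)+\delta$, a contradiction. ∎
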